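\documentclass[12pt,a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\IN{\mathbb{N}}
\def\leqT{\leq_\mathrm{T}}
\def\ez{\mathsf{z}}\def\ex{\mathsf{x}}\def\ey{\mathsf{y}}
\def\ea{\mathsf{a}}\def\eb{\mathsf{b}}\def\er{\mathsf{r}}
\def\ep{\mathsf{p}}\def\eq{\mathsf{q}}\def\et{\mathsf{t}}

\title{Finite Lattices That Define the\\ Totally $\omega^n$-Computably Approximable Degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A computably enumerable (c.e.) degree is called {\em totally $\omega^n$-c.a.} if every function that it computes has a computable approximation whose changes are counted down by ordinals below $\omega^n$. For every $n\geq 1$ we construct a lattice with $9n-2$ elements that can be embedded into the c.e.\ degrees below a c.e.\ degree $\mathbf d$ if, and only if, $\mathbf d$ is not totally $\omega^n$-c.a. Hence, each of these levels of the hierarchy of Downey and Greenberg is definable in the partial order of the c.e.\ degrees. Such a lattice was known only for $n=1$, and the case $n=2$ solves a problem stated by Ko (2021). The nonembedding half of the proof is phrased in terms of a property of infima of c.e.\ degrees that resembles the one behind the nearly computable numbers of Hertling and Janicki (2023).
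\end{abstract}

\section{Introduction}

A function $f:\IN\to\IN$ is called {\em $\omega^n$-computably approximable}, for short {\em $\omega^n$-c.a.}, if it has a computable approximation that is accompanied, at each argument, by a computable nonincreasing sequence of ordinals below $\omega^n$ which drops whenever the approximation changes. A c.e.\ Turing degree is called {\em totally $\omega^n$-c.a.} if all functions that it computes are $\omega^n$-c.a. It is called {\em totally ${<}\omega^\omega$-c.a.} if each of these functions is $\omega^n$-c.a.\ for some $n$. These classes form the beginning of a proper hierarchy due to Downey and Greenberg~\cite{DG20}.

Two of them are known to be definable from the ordering of the c.e.\ degrees. By results of Downey, Greenberg, and Weber~\cite{DGW07} and of Ambos-Spies and Losert~\cite{AL18}, a c.e.\ degree is totally $\omega$-c.a.\ exactly if it does not bound a certain lattice with seven elements. And it is totally ${<}\omega^\omega$-c.a.\ exactly if it does not bound the 1-3-1 lattice~\cite{DG20}. Are there such lattices for the infinitely many levels in between? Ko~\cite{Ko20,Ko21} studied this problem, in particular for the level $\omega^2$. She determined the levels of a number of small lattices, found that none of them lies in between, and left the problem open.

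In this article we solve it for all $n$. We define an operation $H$ that adds nine elements to a finite lattice. Starting from the lattice with seven elements, each application of $H$ leads from the level $\omega^n$ to the level $\omega^{n+1}$. The lattice for $\omega^2$ has $16$ elements.

We phrase our nonembedding argument in analogy with an idea from computable analysis. Hertling and Janicki~\cite{HJ23} consider sequences that need not converge computably, but whose single steps tend to zero computably along every computable subsequence. In~\cite[Section 8]{HJ23} they exploit this as follows. One first passes to a subsequence along which some given promise is visibly kept. Then one asks for a modulus for this subsequence. From then on the sequence has to visit every cell between its position and its limit, and these visits can be counted against the promise. We observe that an infimum of two c.e.\ degrees supplies moduli of the same kind. In our case the promise is an ordinal bound. We use two infima, one after the other, and the subsequence to which the second is applied is defined from the modulus supplied by the first. The effect is that the ordinal bound gets divided by $\omega$.

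After some preliminaries, in Section~\ref{sec:lattices} we define the lattices and state the main theorem. In Section~\ref{sec:steps} we carry out the division by $\omega$ and deduce that our $n$-th lattice cannot be embedded below a totally $\omega^n$-c.a.\ degree. In Section~\ref{sec:schedules} we introduce schedules, which describe how a single diagonalization is broken up into small steps, and we show that $H$ costs only one factor $\omega$. In Section~\ref{sec:embedding} we turn schedules into embeddings. The known case $n=1$ is proved along the way, as the base of both inductions.

\section{Preliminaries}

For general background see Soare~\cite{Soa87}. For a c.e.\ set $D$ we fix a computable enumeration and write $D[s]$ for the part enumerated by the end of stage $s$. We say that $D$ {\em changes below $v$ between $s$ and $t$} if $D[t]\setminus D[s]$ contains a number smaller than $v$. By $\Phi_0,\Phi_1,\ldots$ we denote the Turing functionals. A computation that halts within $s$ steps queries its oracle, or each component of its oracle, only at numbers smaller than $s$. Tuples are coded so that the code is at least as large as each entry.

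We call a c.e.\ set $Z$ an {\em infimum} of two c.e.\ sets $P$ and $Q$ if its degree is the greatest lower bound of their degrees in the c.e.\ degrees. We need two classical facts.

\begin{lemma}[{Lachlan~\cite{Lac66}}]
\label{lem:lachlan}
If $Z$ is an infimum of $P$ and $Q$ then every function that is computable from $P$ and from $Q$ is computable from $Z$.
\end{lemma}

\begin{lemma}[{Modulus Lemma, see~\cite[Section III.3]{Soa87}}]
\label{lem:modulus}
If $D$ is c.e.\ and $g\leqT D$ then there is a computable approximation $(g_s)_s$ of $g$ such that, given $x$, one can compute from $D$ a stage after which $g_s(x)$ is constant.
\end{lemma}

An {\em embedding} of a finite lattice $L$ is an injective map from $L$ to the c.e.\ degrees that preserves joins and meets. The least element $0_L$ need not be mapped to $\mathbf 0$. A c.e.\ degree $\mathbf d$ {\em bounds} $L$ if there is an embedding that maps the greatest element $1_L$ to a degree $\leq\mathbf d$.

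We identify the ordinal $\omega^k$ with $\IN^k$ under the lexicographic order. Thus, $\omega^0$ has one element. Tuples are added componentwise. This addition is strictly increasing in each argument.

\begin{definition}
\label{def:ca}
Let $k\geq 0$ and $Z\subseteq\IN$. A function $f:\IN\to\IN$ is {\em $\omega^k$-c.a.\ in $Z$} if there are $Z$-computable functions $F:\IN^2\to\IN$ and $o:\IN^2\to\IN^k$ such that, for all $x$ and $s$, we have $\lim_t F(x,t)=f(x)$ and
\begin{enumerate}
\item $o(x,s+1)\leq o(x,s)$,
\item $o(x,s+1)<o(x,s)$ if $F(x,s+1)\neq F(x,s)$.
\end{enumerate}
For $Z=\emptyset$ we omit the words ``in $Z$''.
\end{definition}

Note that $f$ is $\omega^0$-c.a.\ in $Z$ exactly if $f\leqT Z$.

\section{A Sequence of Finite Lattices}
\label{sec:lattices}

Let $S_7$ be the lattice on the left of Figure~\ref{fig}; in~\cite{Ko21} it is called $L_7$.

\begin{proposition}[{Downey, Greenberg, and Weber~\cite{DGW07}, Ambos-Spies and Losert~\cite{AL18}; see also~\cite{Ko21}}]
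A c.e.\ degree bounds $S_7$ if, and only if, it is not totally $\omega$-c.a.
\end{proposition}

We extend this to all exponents by means of the following lattices.

\begin{definition}
For a finite lattice $L$ let $H(L)$ consist of $L$ and nine new elements $\ez,\ex,\ey,\ea,\eb,\ep,\eq,\er,\et$. Its order is generated by the order of $L$ and by
\begin{gather*}
\ez<\ex<0_L,\qquad 1_L<\ea<\ep<\et,\qquad \ez<\ey<\eq<\et,\\
\ex<\eb,\qquad \ey<\eb<\er<\et,\qquad \ea<\er .
\end{gather*}
Let $K_1:=S_7$ and $K_{n+1}:=H(K_n)$.
\end{definition}

So $K_n$ has $9n-2$ elements. When we speak about $H(L)$, the nine letters always denote the new elements.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=0.95,every node/.style={inner sep=2pt}]
\begin{scope}[shift={(-6,1)}]
\node (z) at (0,0) {$\ez$};
\node (x) at (-0.8,1) {$\ex$}; \node (y) at (0.8,1) {$\ey$};
\node (p) at (-1.6,2) {$\ep$}; \node (b) at (0,2) {$\eb$}; \node (q) at (1.6,2) {$\eq$};
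\node (t) at (0,3.4) {$\et$};
\draw (z)--(x)--(p)--(t)--(q)--(y)--(z) (x)--(b)--(y) (b)--(t);
\end{scope}
\node (z) at (0,0) {$\ez$};
\node (x) at (-0.9,0.8) {$\ex$}; \node (y) at (0.9,0.8) {$\ey$};
\node (b) at (0,1.7) {$\eb$}; \node (a) at (-1.7,3.5) {$\ea$};
\node (p) at (-1.7,4.4) {$\ep$}; \node (r) at (0,4.2) {$\er$};
\node (q) at (1.8,3) {$\eq$}; \node (t) at (0,5.3) {$\et$};
\draw (-1.7,2.2) ellipse (0.45 and 0.7); \node at (-1.7,2.2) {$L$};
\draw (z)--(x)--(-1.7,1.5) (-1.7,2.9)--(a)--(p)--(t)--(q)--(y)--(z)
      (x)--(b)--(y) (b)--(r)--(t) (a)--(r);
\end{tikzpicture}
\caption{The lattices $S_7$ and $H(L)$.}
\label{fig}
\end{figure}

\begin{theorem}
\label{thm:main}
Let $n\geq 1$. A c.e.\ degree bounds $K_n$ if, and only if, it is not totally $\omega^n$-c.a.
\end{theorem}

\begin{corollary}
Let $n\geq 1$.
\begin{enumerate}
\item The totally $\omega^n$-c.a.\ degrees are definable without parameters in the partial order of the c.e.\ degrees, by a $\forall\exists$-formula.
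\item There is a c.e.\ degree that bounds $K_n$ but not $K_{n+1}$.
\end{enumerate}
\end{corollary}

\begin{proof}
That $\mathbf d$ bounds a given finite lattice is expressed by an $\exists\forall$-formula. For the second assertion we use that there is a c.e.\ degree that is totally $\omega^{n+1}$-c.a.\ but not totally $\omega^n$-c.a.~\cite{DG20}.
\end{proof}

The proof of Theorem~\ref{thm:main} will be completed in Section~\ref{sec:embedding}. Here we collect the algebraic facts that it needs. The incomparable pairs in $H(L)$ that are not contained in $L$ are $\{v,\ey\}$ and $\{v,\eq\}$ for $\ex\leq v\leq\ep$, the pairs $\{v,\eb\}$ for $0_L\leq v\leq\ep$, and $\{\ep,\er\}$, $\{\eq,\eb\}$, $\{\eq,\er\}$. Going through this list one sees that $H(L)$ is a lattice with sublattices $L$ and $S_7$, and that
\begin{align}
\ex\vee\ey&=\eb, & 0_L\vee\ey&=\er, & \ep\vee\ey&=\et, & \ex\vee\eq&=\et,\label{eq:joins}\\
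\ep\wedge\eq&=\ez, & \ep\wedge\eb&=\ex, & \ep\wedge\er&=\ea, & \eq\wedge\er&=\ey.\label{eq:meets}
\end{align}
Furthermore, every pair in the list lies componentwise above a pair in~\eqref{eq:joins} with the same join, and componentwise below a pair in~\eqref{eq:meets} with the same meet. The element $\ea$ keeps $1_L$ from being a meet. This precaution is suggested by the nonembeddable lattice of Lachlan and Soare~\cite{LS80}.

We define sets $T_n\subseteq K_n\times K_n$ by $T_1:=\{(\eq,\eb)\}$ and $T_{n+1}:=T_n\cup\{(\ea,1_{K_n})\}$.

\begin{lemma}
\label{lem:injective}
A lattice homomorphism $\varphi$ on $K_n$ with $\varphi(u)\not\leq\varphi(w)$ for all $(u,w)\in T_n$ is injective.
\end{lemma}

\begin{proof}
Write $v\sim w$ for $\varphi(v)=\varphi(w)$. If $\varphi$ is not injective then it identifies some covering pair. In $S_7$, by taking the join with $\eq$, the meet with $\ep$, and the joins with $\ex$ and with $\ey$, we obtain
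\[ (\ez\sim\ex\text{ or }\ey\sim\eb)\ \Rightarrow\ \eq\sim\et\ \Rightarrow\ \ez\sim\ep\ \Rightarrow\ \ex\sim\ep\ \Rightarrow\ \eb\sim\et . \]
By symmetry, identifying any covering pair of $S_7$ gives $\eb\sim\et$, hence, $\varphi(\eq)\leq\varphi(\eb)$. This settles the case $n=1$.

Now consider $H(L)$ for $L=K_n$. By induction $\varphi$ is injective on $L$, and $1_L\not\sim\ea$ by assumption. Hence, $\ex\not\sim\ea$. Taking the meet with $\ea$ shows $\eb\not\sim\er$ and $\eb\not\sim\et$, so $\varphi$ is injective on $S_7$. Four covering pairs remain. They are excluded by the implications
\[ \ex\sim 0_L\Rightarrow\eb\sim\er,\qquad
\ea\sim\ep\Rightarrow\er\sim\et\Rightarrow\ey\sim\eq,\qquad
\ea\sim\er\Rightarrow\ez\sim\ey .\qedhere \]
\end{proof}

\section{Infima and Small Steps}
\label{sec:steps}

Hertling and Janicki~\cite[Definition 5.1]{HJ23} call a sequence $(x_j)_j$ in a metric space {\em nearly computably Cauchy} if, whenever $r$ is computable and strictly increasing, the distances $d(x_{r(j+1)},x_{r(j)})$ tend to $0$ with a computable modulus. The following lemma says that, relative to an infimum, the same is true of the smaller of the two distances by which two enumerations move in Cantor space.

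\begin{lemma}
\label{lem:smallsteps}
Let $Z$ be an infimum of $P$ and $Q$, and let $r\leqT Z$ be strictly increasing. Then there is a function $m\leqT Z$ such that, for all $v$ and all $j\geq m(v)$, at most one of $P$ and $Q$ changes below $v$ between $r(j)$ and $r(j+1)$.
\end{lemma}

\begin{proof}
Let $m(v)$ be the least number with this property. The set $P$ computes $r$ and a stage after which $P$ does not change below $v$. So it computes $m$. The same holds for $Q$, and Lemma~\ref{lem:lachlan} applies.
\end{proof}

We call $m$ a {\em modulus for $r$}. Our aim is the following theorem.

\begin{theorem}
\label{thm:descent}
Let $P,Q,B$ be c.e.\ sets with $P\leqT Q\oplus B$ and $Q\leqT P\oplus B$. Let $Z$ be an infimum of $P$ and $Q$ with $Z\leqT B$, and let $X$ be an infimum of $P$ and $B$. Let $k\geq 0$. If every function computable from $P\oplus Q\oplus B$ is $\omega^{k+1}$-c.a.\ in $Z$, then every function computable from $P$ is $\omega^k$-c.a.\ in $X$.
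\end{theorem}

Fix such sets, and fix functionals with $P=\Phi^{Q\oplus B}$ and $Q=\Psi^{P\oplus B}$. Let $\ell_s(v)$ be the least $w$ with $v<w\leq s$ such that, on all inputs below $v$ and within $w$ steps, $\Phi^{Q[s]\oplus B[s]}$ agrees with $P[s]$ and $\Psi^{P[s]\oplus B[s]}$ agrees with $Q[s]$. For each $v$, the value $\ell_s(v)$ is defined and constant for large $s$. The following is immediate.
\begin{itemize}
\item[(U)] Let $s\leq t$, let $\ell_s(v)=w$, and let $\ell_t(v)$ be defined. If, between $s$ and $t$, the set $B$ does not change below $w$ and one of $P,Q$ changes below $v$, then the other one changes below $w$.
\end{itemize}
The iterates of $\ell_s$ are the cells that have to be visited. Such layers of uses go back to Downey~\cite{Dow90} and Weinstein~\cite{Wei88} and are used in~\cite{DGW07} as well.

\begin{lemma}
\label{lem:crossing}
Let $r\leqT Z$ be strictly increasing and such that $\ell_{r(j)}(v)$ is defined whenever $v\leq j$. Let $m$ be a modulus for $r$. Let $v_0<\dots<v_N\leq w$ satisfy $v_{\kappa+1}=\ell_s(v_\kappa)$ for $\kappa<N$. Let $\max\{w,m(w)\}\leq i<i'$ and $s\leq r(i)$. Assume that
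\begin{enumerate}
\item neither $P$ nor $Q$ changes below $w$ between $s$ and $r(i)$,
\item $B$ does not change below $w$ between $s$ and $r(i')$,
\item $P$ changes below $v_0$ between $r(i)$ and $r(i')$.
\end{enumerate}
Then there are at least $N+1$ numbers $j$ with $i\leq j<i'$ such that $P$ or $Q$ changes below $w$ between $r(j)$ and $r(j+1)$.
\end{lemma}

\begin{proof}
Let $\pi(j)$ be the number of those $\kappa\leq N$ for which neither $P$ nor $Q$ changes below $v_\kappa$ between $s$ and $r(j)$. Then $\pi(i)=N+1$ and $\pi(i')=0$. So it suffices to show that $\pi$ drops by at most $1$ in each step. Suppose that $\pi(j+1)\leq\pi(j)-2$, and let $\kappa:=\pi(j)-1$. One of $P,Q$ changes below $v_{\kappa-1}$ between $s$ and $r(j+1)$. By (U) both change below $v_\kappa$ in this period. Neither does so between $s$ and $r(j)$. This contradicts $j\geq m(w)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:descent}]
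Let $g=\Gamma^P$ be total. In the case $k=0$ we have to show $P\leqT X$, and we let $g(n)$ be a code of $P\upharpoonright n$. Let $u_s(n)$ be the least $u\leq s$ such that $\Gamma^{P[s]}(n)$ halts within $u$ steps, if there is one.

\medskip\noindent{\em Step 1: a function $f$.}
Let $(\psi_e)_e$ be a standard list of the partial $Z$-computable functions from $\IN^2$ to $\IN\times\IN^{k+1}$. Fix $e$ and $n$ for the moment. At stage $s$ consider the longest sequence $\psi_e(\langle e,n\rangle,0),\ldots,\psi_e(\langle e,n\rangle,j)$ with $j\leq s$ whose entries are computed within $s$ steps and obey the two numbered conditions of Definition~\ref{def:ca}. Write its last entry as $(\gamma_s,(\beta_s,N_s))$ with $\beta_s\in\IN^k$ and $N_s\in\IN$. If there is no entry, let $\gamma_s$ be undefined and $(\beta_s,N_s):=(\infty,0)$, where $\infty$ lies above all of $\IN^k$. The pair $(\beta_s,N_s)$ is nonincreasing in $s$, hence, eventually constant. It drops whenever $\gamma_s$ changes.

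Call $s$ {\em complete} if the numbers
\begin{equation}
\label{eq:layers}
v_0:=u_s(n),\qquad v_{\kappa+1}:=\ell_s(v_\kappa)\quad(\kappa<N_s)
\end{equation}
are all defined. Let $w_s$ be the largest number that occurs in~\eqref{eq:layers} at some complete stage $\leq s$. All large stages are complete and have the same numbers~\eqref{eq:layers}. So $w_s$ is nondecreasing and bounded.

Let $f(\langle e,n\rangle)$ be the least complete $s$ such that none of $P,Q,B$ changes below $w_s$ after $s$. Then $f$ is total, and $f\leqT P\oplus Q\oplus B$ because $Z\leqT P$. Let $f_t(\langle e,n\rangle)$ be the least complete $s\leq t$, if there is one, such that none of the three sets changes below $w_s$ between $s$ and $t$. These values are $Z$-computable and converge to $f$.

\medskip\noindent{\em Step 2: the first modulus.}
By assumption we can fix an $e$ such that $\psi_e$ shows that $f$ is $\omega^{k+1}$-c.a.\ in $Z$. There is a strictly increasing $r\leqT Z$ such that, at stage $t=r(j)$,
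\begin{itemize}
\item $\ell_t(v)$ is defined for all $v\leq j$,
\item for all $n\leq j$, the value $f_t(\langle e,n\rangle)$ is defined and equals the value $\gamma_t$ belonging to $e$ and $n$.
\end{itemize}
Let $m$ be a modulus for $r$.

From now on we fix $n$; everything will be uniform in $n$. For $i\geq n$ let
\[ s(i):=f_{r(i)}(\langle e,n\rangle),\qquad u(i):=u_{s(i)}(n),\qquad w(i):=w_{s(i)} . \]
Then $u(i)\leq w(i)$. The definition of $f_t$ and the monotonicity of $w_s$ give:
\begin{itemize}
\item[(a)] $s(i)\leq r(i)$, and none of $P,Q,B$ changes below $w(i)$ between $s(i)$ and $r(i)$.
\item[(b)] $s(i)$ and $w(i)$ are nondecreasing and eventually constant.
\item[(c)] If one of $P,Q,B$ changes below $w(i)$ between $r(i)$ and $r(i')$, then $s(i')>r(i)$.
\end{itemize}
Call $i$ {\em certified} if $i\geq n$ and $i\geq\max\{w(i),m(w(i))\}$. This is decidable in $Z$, and all large $i$ are certified.

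\medskip\noindent{\em Claim 1. Let $i$ be certified and $i'>i$. If, between $r(i)$ and $r(i')$, the set $P$ changes below $u(i)$ and $B$ does not change below $w(i)$, then $\beta_{r(i')}<\beta_{s(i)}$.}

\smallskip
We apply Lemma~\ref{lem:crossing} to the numbers~\eqref{eq:layers} at stage $s(i)$ and to $w(i)$. It yields $N_{s(i)}+1$ numbers $j$. For each of them we have $s(j+1)>r(j)\geq s(j)$ by (a), (b), and (c). Hence, $\gamma_{r(j+1)}\neq\gamma_{r(j)}$. So the pair $(\beta,N)$ drops more than $N_{s(i)}$ times between the stages $s(i)$ and $r(i')$. This is possible only if $\beta$ drops, which proves Claim~1.

\medskip\noindent{\em Step 3: the second modulus.}
We use the infimum $X$ to remove the assumption on $B$ from Claim~1. Let $a$ be certified. For certified $i\geq a$ we define $c_a(i)$ recursively. Let $c_a(a):=a$. If $i<i'$ are consecutive certified numbers, let $c_a(i'):=i'$ if $B$ changes below $w(c_a(i))$ between $r(i)$ and $r(i')$, and let $c_a(i'):=c_a(i)$ otherwise. Call $i'$ {\em bad for $a$} if the first case applies and, in addition, $P$ changes below $u(a)$ between $r(i)$ and $r(i')$. Only finitely many numbers are bad for $a$. Let $h(a)$ be the largest one, and $h(a):=a$ if there is none or if $a$ is not certified.

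Being bad is decidable in $Z$, hence, in $P$ and in $B$. With oracle $P$ we can find a certified $i\geq a$ such that $P$ does not change below $u(a)$ after $r(i)$. With oracle $B$ we can find a certified $i\geq a$ such that $B$ does not change below $w(c_a(i))$ after $r(i)$; it exists by (b). In either case no number beyond $i$ is bad for $a$. Thus, as a function of $n$ and $a$, the function $h$ is computable from $P$ and from $B$. By Lemma~\ref{lem:lachlan} we have $h\leqT X$, and also $Z\leqT X$.

Call $a$ {\em accepted} if it is certified and $P$ does not change below $u(a)$ between $r(a)$ and $r(h(a))$. This is decidable in $X$. As $u(a)$ is bounded, all large $a$ are accepted.

\medskip\noindent{\em Claim 2. Let $a$ be accepted, and let $a'>a$ be certified. If $P$ changes below $u(a)$ between $r(a)$ and $r(a')$, then $\beta_{r(a')}<\beta_{s(a)}$.}

\smallskip
Let $i<i'$ be the consecutive certified numbers such that the first of these changes occurs between $r(i)$ and $r(i')$. Let $c:=c_a(i)$. As $a$ is accepted we have $h(a)<i'$, so $i'$ is not bad for $a$. Together with the definition of $c_a$ this shows that $B$ does not change below $w(c)$ between $r(c)$ and $r(i')$. The set $P$ does not change below $u(a)$ between $s(a)$ and $r(i)$, and $s(a)\leq s(c)\leq r(i)$. Hence, $u(c)=u(a)$. Now Claim~1 gives
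$\beta_{r(a')}\leq\beta_{r(i')}<\beta_{s(c)}\leq\beta_{s(a)}$.
This proves Claim~2.

\medskip\noindent{\em Step 4: the approximation of $g$.}
Let $a_0$ be the least accepted number. Let $a_{l+1}$ be the least accepted $a>a_l$, if there is one, such that $P$ changes below $u(a_l)$ between $r(a_l)$ and $r(a)$. This sequence is finite and can be enumerated in order with oracle $X$. Our $l$-th guess for $g(n)$ is $\Gamma^{P[s(a_l)]}(n)$. The last guess is correct by (a) and because all large numbers are accepted.

Let $b_l:=\beta_{r(a_l)}$. This is an element of $\IN^k$ by the choice of $r$. By (c) we have $s(a_{l+1})>r(a_l)$. So, whenever $a_{l+2}$ exists, Claim~2 gives
\begin{equation}
\label{eq:two}
b_{l+2}<\beta_{s(a_{l+1})}\leq b_l .
\end{equation}
For $k\geq1$ we attach the ordinal $b_0+b_0+(0,\ldots,0,1)$ to guess $0$ and the ordinal $b_{l-1}+b_l$ to guess $l\geq 1$. By $b_1\leq b_0$ and~\eqref{eq:two} these ordinals decrease strictly. Hence, $g$ is $\omega^k$-c.a.\ in $X$.

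For $k=0$ the inequality~\eqref{eq:two} is impossible. So $a_2$ never exists, and guess~$1$ is correct whenever it exists. If it exists for infinitely many $n$, then $X$ can search for such $n$ and obtains arbitrarily long prefixes of $P$. Otherwise guess~$0$ is correct for almost all $n$. In both cases $P\leqT X$.
\end{proof}

\begin{corollary}
\label{cor:lower}
Let $n\geq1$, and let $\varphi$ be an embedding of $K_n$. Then some function computable from $\varphi(1_{K_n})$ is not $\omega^n$-c.a.\ in $\varphi(0_{K_n})$. In particular, no totally $\omega^n$-c.a.\ degree bounds $K_n$.
\end{corollary}

\begin{proof}
We use induction on $n$. Choose c.e.\ sets $P,Q,B,Z,X$ in the images of $\ep,\eq,\eb,\ez,\ex$. They are related as in Theorem~\ref{thm:descent}. So, if the assertion fails, every function computable from $P$ is $\omega^{n-1}$-c.a.\ in $X$. For $n=1$ this means $P\leqT X$, but $\varphi$ is injective. For $n>1$ it contradicts the induction hypothesis, because the sublattice $K_{n-1}$ lies between $\ex$ and $\ep$.
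\end{proof}

\section{Schedules}
\label{sec:schedules}

We turn to the converse. It uses the traces of Lachlan~\cite{Lac72} and the language of balls from Lerman's pinball machines~\cite{Ler73}. For other combinatorial conditions that imply embeddability see~\cite{AL89,LLS06}. The condition below is designed so that it keeps count of the permissions and can be passed from $L$ to $H(L)$.

Let $L$ be a finite lattice. A {\em ball} is a pair $(h,v)\in\IN\times L$. We call $h$ its {\em height} and $v$ its {\em type}. It is {\em visible} to the elements $w\geq v$. A {\em timetable} is a sequence $s_0<c_1<s_1<c_2<s_2<\cdots$ of natural numbers.

Later a ball will become a number, at least as large as its height, that is put into the sets to which it is visible. An attempt at diagonalization starts at stage $s_0$ and proceeds in rounds. In round $l$ it waits until the computations that it has to respect have recovered. This happens at stage $c_l$. At stage $s_l$ it receives a permission and enumerates a set $F_l$ of balls.

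\begin{definition}
Let $n\geq1$. An {\em $n$-schedule} for $L$ assigns to every timetable a nonempty finite sequence $F_1,F_2,\ldots$ of pairwise disjoint finite sets of balls, and {\em ranks} $\rho_1>\rho_2>\cdots$ in $\IN^n$. The indices are called {\em rounds}. From $s_0,c_1,\ldots,s_{l-1},c_l$ one must be able to compute $F_l$ and $\rho_l$ and to decide whether $l$ is the last round. Furthermore, the following must hold for all rounds $l$ and all incomparable $v,w\in L$.
\begin{itemize}
\item[(B)] All heights in $F_l$ lie in $[s_0,c_l]$, and $(c_l,0_L)\in F_l$.
\item[(J)] If $h<s_l$ and $F_l$ contains a ball of height $\leq h$ visible to $v\vee w$, then there is a round $k\leq l$ with $h<s_k$ such that $F_k$ contains a ball of height $\leq h+1$ visible to $v$ or to $w$.
\item[(M)] For every round $i\leq l$ at least one of the following is true.
\begin{itemize}
\item[(M1)] $F_i\cup\dots\cup F_l$ contains a ball of height $\leq s_{i-1}$ visible to $v\wedge w$.
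\item[(M2)] There are $k\in[i,l]$ and $u\in\{v,w\}$ such that $F_k\cup\dots\cup F_l$ contains no ball of height $<c_k$ visible to $u$.
\end{itemize}
\end{itemize}
The schedule {\em separates $u$ from $w$} if, for every timetable, the last set contains $(s_0,u)$ and none of the sets contains a ball of height $<c_1$ visible to $w$.
\end{definition}

Condition (J) passes from a pair to every componentwise larger pair with the same join. Condition (M) passes to every componentwise smaller pair with the same meet. Also, (J) holds with $k=l$ if the given ball is itself visible to $v$ or to $w$.

\begin{lemma}
\label{lem:base}
There is a $1$-schedule for $S_7$ that separates $\eq$ from $\eb$.
\end{lemma}

\begin{proof}
Let $c:=c_1$ and $N:=c-s_0$. There are $N$ rounds, and $\rho_l:=N-l$. Round $l$ is a {\em right} round if $N-l$ is even, and a {\em left} round otherwise. The set $F_l$ consists of three balls:
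\begin{itemize}
\item the ball $(c_l,\ez)$;
\item a {\em chain ball} of height $c-l$, of type $\ep$ in a left round and of type $\eq$ in a right round;
\item a {\em marker}, of type $\ex$ in a left round and of type $\ey$ in a right round. Its height is $s_k$, where $k$ is the previous round on the same side, and $c$ if there is no such round.
\end{itemize}
These sets are disjoint and satisfy (B). The last one contains $(s_0,\eq)$. Only chain balls have height $<c$, and they are not visible to $\eb$. So $\eq$ is separated from $\eb$. The markers have the following property.
\begin{itemize}
\item[$(*)$] If $h<s_l$, then there is a round $k\leq l$ on the same side as $l$ such that $h<s_k$ and the marker in $F_k$ has height $\leq\max\{h,c\}$.
\end{itemize}
Indeed, take the first round $k$ on this side with $h<s_k$.

For (J) it suffices to treat the pairs $(\ex,\ey)$, $(\ep,\ey)$, and $(\ex,\eq)$. The first is trivial, since no ball has type $\eb$. For the second we have to consider a chain ball of type $\eq$, for the third one of type $\ep$. If $c\leq h+1$ then $(*)$ provides a suitable marker. If $h+1<c$ then $l\geq2$ and $h<s_{l-1}$. In this case the chain ball of round $l-1$ is suitable: it has the other type, and its height is larger by $1$.

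For (M) it suffices to treat $(\ep,\eq)$, $(\ep,\eb)$, and $(\eq,\eb)$. The balls of height $<c_l$ in $F_l$ are invisible to $\eq$ if $l$ is a left round, and invisible to $\ep$ if $l$ is a right round. So (M2) holds with $k=l$, except possibly for $(\ep,\eb)$ in a left round and for $(\eq,\eb)$ in a right round. In these cases, if $i>1$ then $(*)$ with $h=s_{i-1}$ gives (M1). If $i=1$ then (M2) holds with $k=1$ and $u=\eb$.
\end{proof}

The next proposition is the counterpart of Theorem~\ref{thm:descent}.

\begin{proposition}
\label{prop:lift}
Let $L$ be a finite lattice and $n\geq1$.
\begin{enumerate}
\item If some $n$-schedule for $L$ separates $u$ from $w$, then so does some $(n+1)$-schedule for $H(L)$.
\item Some $(n+1)$-schedule for $H(L)$ separates $\ea$ from $1_L$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let an $n$-schedule for $L$ be given; we call it the {\em inner} schedule. We replace each of its rounds $\lambda$ by a {\em block} of rounds. The inner schedule is run on a subsequence $S_0<C_1<S_1<\cdots$ of the timetable, with $S_0=s_0$. Its sets are denoted by $G_\lambda$.

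Suppose that block $\lambda$ begins with round $\alpha$, so that $S_{\lambda-1}=s_{\alpha-1}$. Let
\[ C_\lambda:=c_\alpha,\qquad c:=c_{\alpha+1},\qquad N:=c-s_\alpha,\qquad S_\lambda:=s_{\alpha+N+1}. \]
The block has $N+2$ rounds, with the following balls.
\begin{itemize}
\item The {\em opening} round $\alpha$ has the ball $(S_{\lambda-1},\ey)$.
\item For $1\leq j\leq N$, round $\alpha+j$ has a chain ball of height $c-j$. If $N-j$ is even, its type is $\eq$ and the round is a right round. Otherwise its type is $\ep$ and the round is a left round.
\item The {\em closing} round $\alpha+N+1$ has the ball $(S_{\lambda-1},\ea)$ and all balls of $G_\lambda$. It counts as a left round.
\end{itemize}
In addition, every round $l$ has the ball $(c_l,\ez)$. Every left round has a marker of type $\ex$, and every right round has a marker of type $\ey$. The height of the marker is $s_k$ for the previous round $k$ on the same side in the same block, and $c$ if there is no such round. The opening round has no marker. Thus, $(*)$ holds for the left and right rounds of each block.

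Let the inner rank of round $\lambda$ be $(m_1,\ldots,m_n)$. The opening round gets the rank $(m_1,\ldots,m_{n-1},2m_n+1,0)$. For $1\leq j\leq N+1$, round $\alpha+j$ gets the rank $(m_1,\ldots,m_{n-1},2m_n,N+1-j)$. These ranks decrease strictly. All data can be computed in time, because $N$ is known from round $\alpha+1$ on. Balls of the same new type have different heights, so the sets are disjoint. Condition (B) is clear. We also note:
\begin{itemize}
\item[$(**)$] A ball of block $\lambda$ that is visible to an element of $L$ and does not belong to $G_\lambda$ has type $\ex$ or $\ez$. So it is visible to all of $L$. Its height is a member of the timetable and is at least $C_\lambda$.
\end{itemize}

\noindent{\em Condition} (J). For pairs in $L$ it follows from $(**)$ and from (J) for the inner schedule. It remains to treat the pairs in~\eqref{eq:joins}. No ball has type $\eb$, $\er$, or $\et$. Chain balls matter only for $(\ep,\ey)$ and $(\ex,\eq)$, and within their block they are handled exactly as in Lemma~\ref{lem:base}. What is left are balls with type in $L\cup\{\ea\}$, for the pairs $(0_L,\ey)$ and $(\ex,\eq)$. Then $l$ is a closing round. Consider the block $\lambda$ with $S_{\lambda-1}\leq h<S_\lambda$ and its numbers $\alpha$ and $c$. All its rounds are $\leq l$.
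\begin{itemize}
\item If $h<s_\alpha$, the ball $(S_{\lambda-1},\ey)$ of the opening round serves for both pairs.
\item If $h\geq s_\alpha$, the ball $(C_\lambda,0_L)\in G_\lambda$ serves for $(0_L,\ey)$.
\item If $s_\alpha\leq h<c$, the ball $(s_\alpha,\eq)$ of round $\alpha+N$ serves for $(\ex,\eq)$.
\item If $h\geq c$, then $(*)$, applied to the closing round of block $\lambda$, gives a marker of type $\ex$ that serves for $(\ex,\eq)$.
\end{itemize}

\noindent{\em Condition} (M) {\em for $v,w\in L$.} Let $i$ lie in block $\lambda$, and let $l$ lie in block $\mu$.

First let $i$ be an opening round. If $l$ is not a closing round, then by $(**)$ condition (M2) holds with $k$ the opening round of block $\mu$. If $l$ is a closing round, we apply (M) to the inner rounds $\lambda\leq\mu$. The inner (M1) gives (M1), because $S_{\lambda-1}=s_{i-1}$. If the inner (M2) holds with a round $\kappa$, then by $(**)$ condition (M2) holds with $k$ the opening round of block $\kappa$.

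Now let $i$ not be an opening round, so that $C_\lambda<s_{i-1}$. If the closing round of block $\lambda$ is $\leq l$, the ball $(C_\lambda,0_L)$ gives (M1). Otherwise $(**)$ applies to every ball in $F_i\cup\dots\cup F_l$ that is visible to $v$. If one of them has height $<c_i$, then its height is $\leq s_{i-1}$, and (M1) holds. If not, (M2) holds with $k=i$.

\medskip\noindent{\em Condition} (M) {\em for the pairs in~\eqref{eq:meets}.} In a left round $l$, the balls of height $<c_l$ have types between $\ex$ and $\ep$ and are invisible to $\eq$. In any other round they have type $\ey$ or $\eq$ and are invisible to $\ep$. So (M2) holds with $k=l$, except possibly in the following cases.
\begin{itemize}
\item The pair is $(\ep,\er)$ and $l$ is a closing round. Then the ball of type $\ea$ in the block of $i$ gives (M1).
\item The pair is $(\eq,\er)$ and $l$ is an opening round. If $i=l$, the ball $(s_{l-1},\ey)$ gives (M1). If $i<l$, then (M2) holds with $k=l-1$ and $u=\eq$, because $l-1$ is a left round and all heights in $F_l$ exceed $c_{l-1}$.
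\item The pair is $(\ep,\eb)$ and $l$ is a left round, or it is $(\ep,\er)$ and $l$ is a left round that is not closing, or it is $(\eq,\er)$ and $l$ is a right round. Let $\alpha$ be the opening round of the block of $l$. If $i>\alpha+1$, then $(*)$ with $h=s_{i-1}$ gives (M1). If $i\leq\alpha+1$, take $k:=\alpha+1$. The balls of height $<c_k$ in $F_k\cup\dots\cup F_l$ are chain balls and, if $l$ is closing, balls with type in $L\cup\{\ea\}$. None of these is visible to $\eb$, and no chain ball is visible to $\er$. So (M2) holds.
\end{itemize}

We have obtained an $(n+1)$-schedule for $H(L)$. As $C_1=c_1$, property $(**)$ shows that it separates every pair that the inner schedule separates. For the second assertion we start from the inner schedule with the single set $G_1=\{(C_1,0_L)\}$, which is clearly an $n$-schedule. Then the last set contains $(s_0,\ea)$, and by $(**)$ no ball of height $<c_1$ is visible to $1_L$.
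\end{proof}

By induction we obtain the following corollary.

\begin{corollary}
\label{cor:schedules}
For every $n\geq1$ and every $(u,w)\in T_n$, some $n$-schedule for $K_n$ separates $u$ from $w$.
\end{corollary}

\section{From Schedules to Embeddings}
\label{sec:embedding}

\begin{theorem}
\label{thm:embedding}
Let $L$ be a finite lattice, let $n\geq1$, and let $T\subseteq L\times L$ be a nonempty set of pairs each of which is separated by some $n$-schedule. Let $D$ be a c.e.\ set whose degree is not totally $\omega^n$-c.a. Then there is a map $\varphi$ from $L$ to the c.e.\ degrees below $\deg(D)$ that preserves joins and meets and satisfies $\varphi(u)\not\leq\varphi(w)$ for all $(u,w)\in T$.
\end{theorem}

The proof is a tree construction. The way in which an older follower takes over the permissions of younger ones is borrowed from~\cite{DGW07,DG20}.

\begin{proof}
Fix a function $g\leqT D$ that is not $\omega^n$-c.a., and an approximation $(g_s)_s$ as in Lemma~\ref{lem:modulus}. We enumerate a set $A$ of codes $\langle s_0,h,v\rangle$, where $(h,v)$ is a ball and $s_0\leq h$. Let $A_w$ consist of those elements of $A$ whose ball is visible to $w$, and let $\varphi(w):=\deg(A_w)$. This map preserves the order, so joins and meets need to be checked only for incomparable pairs. A computation with oracle $A_w$ that is present at stage $s$ can be destroyed only by a ball of height $<s$ visible to $w$.

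Let $(R_e)_e$ and $(M_e)_e$ be effective lists of the requirements
\begin{align*}
R:&\quad \Phi_j^{A_w}\neq A_u &&\text{for } (u,w)\in T,\ j\in\IN,\\
M:&\quad \Phi_j^{A_v}=\Phi_{j'}^{A_w}=f\text{ total}\ \Rightarrow\ f\leqT A_{v\wedge w} &&\text{for } v,w\in L,\ j,j'\in\IN .
\end{align*}
The {\em length} of $M_e$ at stage $s$ is the largest $x\leq s$ such that its two functionals, with the current oracles, halt within $s$ steps and agree on all inputs below $x$.

A {\em node} is a binary string. We write $\sigma<\tau$ if $\sigma$ is a proper prefix of $\tau$ or lies lexicographically to the left of $\tau$. A node of length $e$ works for $R_e$ by appointing {\em followers}. Each of them runs a fixed $n$-schedule for the pair $(u,w)$ of $R_e$, on its own timetable. Here $s_0$ is the stage at which the follower is appointed. Its {\em witness} is $\langle s_0,s_0,u\rangle$. In each round it is first {\em waiting} and then {\em ready}. It is {\em alive} until it is cancelled, and only followers that are alive take part in the construction. In round $l$ its {\em permission number} is $s_{l-1}$. It is {\em permitted} at stage $s$ if $g_s(x)\neq g_{s-1}(x)$ for some $x\leq s_{l-1}$.

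\medskip\noindent{\em Construction.} At stage $s>0$ there are two cases.

If some ready follower is permitted, then the oldest such follower {\em fires}. This means the following, where $l$ is its current round. We set $s_l:=s$, put $\langle s_0,h,v\rangle$ into $A$ for all $(h,v)\in F_l$, and cancel all younger followers. If $l$ is its last round, we cancel all followers of its node and declare this node {\em satisfied}. Otherwise the follower is now waiting in round $l+1$. The stage ends at its node.

If no ready follower is permitted, we {\em visit} nodes, beginning with the empty string. At a node $\sigma$ of length $e$ we take the first option that applies.
\begin{enumerate}
\item If $\sigma$ is not satisfied and has no waiting follower, we appoint a new follower of $\sigma$, waiting in round $1$. The stage ends at $\sigma$.
\item Suppose that $\sigma$ has a waiting follower that is past round $1$, or at whose witness the functional $\Phi_j^{A_w}$ of $R_e$ currently halts within $s$ steps with value $0$. Then the oldest such follower is {\em cleared}: we set $c_l:=s$ for its current round $l$, make it ready, and cancel all younger followers. The stage ends at $\sigma$.
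\item Otherwise we visit $\sigma0$ if the length of $M_e$ is greater than at all earlier visits to $\sigma0$. If it is not, we visit $\sigma1$.
\end{enumerate}
The stage does end, since the first option applies to a node that is visited for the first time.

In both cases we say that the node $\sigma$ at which the stage ends {\em acts}, and we {\em initialize} all nodes $\tau>\sigma$. That is, we cancel their followers and declare them not satisfied. Consequently, if two followers are alive at the same time, the node of the older one is $\leq$ the node of the younger one.

\medskip\noindent{\em $A$ is computable from $D$.}
Suppose that a follower has entered round $l$. With oracle $D$ we find a stage after which $g_s(x)$ is constant for all $x\leq s_{l-1}$. If the follower has not fired in round $l$ by then, it never does. If it has, we repeat this with the next round. As a schedule has only finitely many rounds on each timetable, we eventually know all numbers that this follower puts into $A$.

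\medskip\noindent{\em Joins are preserved.}
Let $v,w$ be incomparable, and consider a code $\langle s_0,h,u\rangle$ with $u\leq v\vee w$. With oracle $A_v\oplus A_w$ we search for an $h'\geq h$ such that no code with first entry $s_0$ and height $\leq h'+1$ enters $A_v\cup A_w$ after stage $h'$. There is one, because each follower fires only finitely often. By (J), applied to $h'$, the given code does not enter $A$ after stage $h'$. Hence, $A_{v\vee w}\leqT A_v\oplus A_w$.

\medskip\noindent{\em The true path.}
We show by induction on $e$ that there is a leftmost node $\sigma_e$ of length $e$ that is visited infinitely often, and that it is initialized and acts only finitely often. The empty string is visited infinitely often, since a follower has to be cleared before each firing. If $\sigma_e$ acts only finitely often, then $\sigma_{e+1}$ exists and extends $\sigma_e$.

Let $\sigma:=\sigma_e$. The nodes to the left of $\sigma$ appoint only finitely many followers altogether, so they act at only finitely many stages. The proper prefixes of $\sigma$ act finitely often by induction. Hence, $\sigma$ is initialized only finitely often.

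Suppose that $\sigma$ acts infinitely often. After its last initialization it is then never satisfied, and it appoints followers at stages $t_0<t_1<\cdots$. At the beginning of stage $t_k$ all its followers that are alive are ready, so the ranks of their current rounds are known. Fix $x$, and let $k>x$. One of these followers has a permission number $\geq t_{k-1}\geq x$. Indeed, among the followers of $\sigma$ that were appointed or fired during $[t_{k-1},t_k)$, the oldest is still alive. Let $E_k$ be the oldest follower of $\sigma$ alive at the beginning of stage $t_k$ whose permission number is $\geq x$. Let $o_k\in\IN^n$ be the sum of the current ranks of $E_k$ and of the older followers of $\sigma$ that are alive.

Suppose that none of the followers counted in $o_k$ fires between $t_k$ and $t_{k+1}$. No older follower of another node fires either, as this would initialize $\sigma$. So $E_k$ stays ready and is not permitted during $(t_k,t_{k+1}]$. Hence, $g_{t_{k+1}}(x)=g_{t_k}(x)$ and $o_{k+1}=o_k$. If one of them does fire, then the oldest one that does is $E_{k+1}$. Its rank has decreased and the older ranks are unchanged, so $o_{k+1}<o_k$. Thus, the pairs $(g_{t_k}(x),o_k)$ for $k>x$ show that $g$ is $\omega^n$-c.a. This contradiction completes the induction.

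\medskip\noindent{\em The requirements $R_e$ are met.}
If $\sigma_e$ is not satisfied in the end, then it has a follower that waits forever. This follower is in round $1$, as otherwise it would be cleared. Its witness never enters $A$, and $\Phi_j^{A_w}$ does not have the value $0$ at the witness.

Otherwise consider the follower $E$ through which $\sigma_e$ becomes permanently satisfied. Its witness is in $A_u$. At its stage $c_1$ we saw the value $0$ at the witness. No older follower fires after $c_1$: before the last round of $E$ is over this would cancel $E$, and afterwards it would initialize $\sigma_e$. The younger followers appointed before $c_1$ are cancelled by stage $c_1$, and those appointed later use only heights $>c_1$. Finally, $E$ itself enumerates no ball of height $<c_1$ visible to $w$. So the value $0$ is preserved.

\medskip\noindent{\em The requirements $M_e$ are met.}
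Let $v,w$ be incomparable, and assume the hypothesis of $M_e$. Then $\tau:=\sigma_{e+1}$ equals $\sigma_e0$. Call a stage {\em good} if it comes after the last initialization of $\tau$ and $\tau$ is visited at it. A follower that is appointed before a good stage and fires after it belongs to an extension of $\tau$. For the nodes $<\tau$ no longer act, and the nodes to the right of $\tau$ are initialized at the good stage.

Call a good stage $t$ {\em stable} if no ball of height $<t$ visible to $v\wedge w$ is enumerated after $t$. This concerns finitely many codes, so it is decidable in $A_{v\wedge w}$.

There are infinitely many stable stages. To see this let $e'>e$, and let $t'$ be the last stage at which $\sigma_{e'}$ acts. It comes after the last initialization of $\sigma_{e'}$, because $\sigma_{e'}$ acts at its first visit after an initialization. All followers alive at the end of stage $t'$ belong to nodes $\leq\sigma_{e'}$, so they never fire again. Let $t$ be the first good stage after $t'$. No extension of $\tau$ appoints a follower strictly between $t'$ and $t$. Hence, no follower appointed before $t$ fires after $t$, and $t$ is stable. Different $e'$ give different $t'$, so $t$ can be made arbitrarily large.

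Given $x$, we use $A_{v\wedge w}$ to find a stable stage $t$ at which the length of $M_e$ exceeds $x$. At all later good stages it exceeds $x$ as well. We claim that the common value of the two functionals at $x$ is the same at all good stages $t'\geq t$. Then this value is $f(x)$, and we are done. By induction it suffices to find, for each good $t'>t$, a good stage $c\in[t,t')$ and a $u\in\{v,w\}$ such that no ball of height $<c$ visible to $u$ is enumerated between $c$ and $t'$.

If no follower appointed before $t$ fires between $t$ and $t'$, we take $c:=t$. Otherwise let $E$ be the oldest follower that fires between $t$ and $t'$. It was appointed before $t$, so its node extends $\tau$. Let $i,\ldots,l$ be the rounds in which $E$ fires between $t$ and $t'$. In the timetable of $E$ we have $s_{i-1}<t$. As $t$ is stable, (M1) fails. For the same reason $c_i\geq t$, since $(c_i,0_L)\in F_i$. So (M2) holds with some $k$ and $u$, and $c:=c_k$ is a good stage in $[t,t')$. Between $c$ and $t'$ no follower older than $E$ fires. The younger followers appointed before $c$ are cancelled by stage $c$, and those appointed later use only heights $>c$. And $E$ enumerates exactly $F_k\cup\dots\cup F_l$. By (M2), $c$ and $u$ are as required.
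\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Corollary~\ref{cor:lower} a totally $\omega^n$-c.a.\ degree does not bound $K_n$. If a c.e.\ degree is not totally $\omega^n$-c.a., then by Corollary~\ref{cor:schedules} we can apply Theorem~\ref{thm:embedding} to $K_n$ and $T_n$. The resulting map is injective by Lemma~\ref{lem:injective}.
\end{proof}

\section{Outlook}

We do not know whether a lattice with fewer than $16$ elements characterizes the level $\omega^2$. The hierarchy of Downey and Greenberg continues with the totally $\omega^\omega$-c.a.\ degrees and beyond. Our lattices do not reach these levels, and we leave open whether they are definable.

\end{document}
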